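\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\rmp}{\mathrm p}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\given}{\,|\,}
\newcommand{\GRW}{G^{\mathrm{RW}}}

\title{Ornstein--Zernike behavior for infinite-range Ising models\\
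without coarse-graining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aoun, Ott and Velenik obtained Ornstein--Zernike asymptotics for a class of
self-repulsive path models with unbounded steps, and thereby for Ising
ferromagnets with infinite-range interactions above the critical temperature,
under a no-saturation assumption. We give a short proof of their theorem,
including the coupling with a directed random walk and the analyticity of the
inverse correlation length. The mass gap is obtained without skeletons,
energy--entropy estimates or local surgery. It comes from one observation: under
an exponentially tilted measure with free endpoint, each record of a suitable
height is a regeneration time with uniformly positive probability.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Many two-point functions can be written as a sum
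\[
  G(x)=\sum_{\gamma:\,0\to x}q(\gamma)
\]
of nonnegative weights of lattice paths. Examples are those of the self-avoiding
walk and of the Ising model above its critical temperature. One speaks of
Ornstein--Zernike (OZ) behavior in the direction $s$ when
\[
  G(ns)\sim c_s\,n^{-(d-1)/2}e^{-n\nu(s)},
\]
where $\nu$ is the inverse correlation length. For interactions of infinite range
this can fail, even if they decay exponentially, because a single long step may
be the cheapest way to travel~\cite{AIOV}. Aoun, Ott and Velenik~\cite{AOV}
proved OZ behavior under an assumption that rules out this phenomenon, called
saturation.

The difficulty in such a theorem is the \emph{mass gap}: paths that can be cut
into directed pieces at only a few places must have exponentially smaller total
weight than all paths. In \cite[Sections~4--6]{AOV}, the path is first replaced by
a skeleton on a large scale. One then controls the entropy, size, surcharge, long
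edges and cone-points of skeletons, and returns to the lattice scale by a local
surgery. The purpose of this paper is to replace all of this by the direct
argument of Section~\ref{sec:paths}.

\subsection*{A brief history}

The prediction is due to Ornstein and Zernike~\cite{OZ}. Nonperturbative proofs
were found along the axes for the self-avoiding walk~\cite{CC} and for
percolation~\cite{CCC}, and later in all directions~\cite{Ioffe,CI}. The skeleton
method of~\cite{CI} was carried over to finite-range Ising and random-cluster
models in~\cite{CIV03,CIV08}. Ott and Velenik~\cite{OV}, using an idea
from~\cite{CFF}, showed how to obtain independent increments when the weights do
not factorize; see also~\cite{IOSV}. The proof in~\cite{AOV} builds on these
works.

The work closest in spirit to ours is that of D'Alimonte and Manolescu~\cite{DM}
on the near-critical planar random-cluster model. They too dispense with
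skeletons and explore the connection in a fixed direction. Their exploration
advances by slices on the scale of the correlation length and relies on crossing
estimates, which they suggest replacing by finite-energy constructions in higher
dimensions. Other recent works treat high-dimensional models~\cite{LS}, and finite
supercritical percolation clusters by coarse-graining~\cite{AK} or by
resampling~\cite{FH}.

Several of our ingredients are borrowed. Testing successive records until one is
never undercut is the regeneration scheme for random walks in random
environment~\cite{SZ,Sznitman}. Splitting a path at its last minimum goes back to
Hammersley and Welsh~\cite{HW}. Lemma~\ref{lem:length} is a form of the classical
bound on the derivative of the susceptibility~\cite[Section~1.5]{MS}. The
factorized weights of Section~\ref{sec:factor} are those of
\cite[Section~7]{AOV}, and the deductions in Section~\ref{sec:proofs} are standard
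in OZ theory. What is new, to our knowledge, is the proof of the mass gap.

\subsection{Results}

We prove the three main theorems of~\cite{AOV}: the coupling of the paths with a
directed random walk, the OZ asymptotics with their error term, and the local
analyticity of $\nu$. They are stated in Section~\ref{sec:statements}. The pieces
in our coupling have exponential tails in total length, and not only in
displacement.

No result of~\cite{AOV} is used. For general path models, the only external inputs
are Chernoff's bound, the local limit theorem for i.i.d.\ sums and the implicit
function theorem. The Ising model is treated in Appendix~\ref{app:ising}.

\section{Definitions and conventions}

The letters $c,C$ denote positive finite constants that may vary between
occurrences, and $\norm\cdot$ is the Euclidean norm.

\subsection{Interaction and paths}

The interaction $J:\Zd\to[0,\infty)$ satisfies $J_0=0$, $J_x=J_{-x}$,
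$\sum_xJ_x=1$ and $J_x\le Ce^{-c\norm x}$, and its support generates $\Zd$. A
\emph{path} is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Zd$ with all
$J_{\gamma_k-\gamma_{k-1}}>0$. It is \emph{trivial} if $n=0$. We write
$|\gamma|=n$, $X(\gamma)=\gamma_n-\gamma_0$ and
$\gamma_i^j=(\gamma_i,\dots,\gamma_j)$.

Paths are identified with their translates, so that $\sum_\gamma$ runs over paths
starting at $0$. In a concatenation $\pi\circ\gamma$, the path $\gamma$ is placed
at the endpoint of $\pi$. We say that $\gamma$ \emph{avoids} $\pi$ if the junction
is visited only once by $\pi\circ\gamma$ and is the only vertex common to the two
parts. A sum over $x\in\gamma$ counts each vertex once.

\subsection{Path models}

A \emph{path model} is a translation-invariant weight $q\ge0$ on paths. Paths of
positive weight are \emph{admissible}. By convention, the trivial path has weight
$1$, single steps are admissible, and so are subpaths of admissible paths. For
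admissible $\pi$, set $q(\gamma\given\pi)=q(\pi\circ\gamma)/q(\pi)$. We make the
following assumptions, in which $\pi$ is any admissible path, possibly trivial.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A:decay} \emph{Exponential decay.} $G$ is finite, and
  $G(x)=e^{-\nu(x)+o(\norm x)}$ for some norm $\nu$ on $\Rd$.
\item\label{A:rep} \emph{Repulsion.}
  $\sum_{\gamma:\,0\to x}q(\gamma\given\pi)\le CG(x)$.
\item\label{A:step} \emph{Single steps.} $q((0,x)\given\pi)\le CJ_x$.
\item\label{A:mon} \emph{Monotonicity.} If $\gamma$ and $\pi'\circ\pi$ are
  admissible and $\gamma$ avoids $\pi'\circ\pi$, then
  $q(\gamma\given\pi'\circ\pi)\ge q(\gamma\given\pi)$.
\item\label{A:mix} \emph{Mixing.} If $\pi'\circ\pi\circ\gamma$ is admissible, then
  \[
    q(\gamma\given\pi'\circ\pi)\le q(\gamma\given\pi)
    \exp\Bigl(C\sum_{x\in\pi',\,y\in\gamma}e^{-c\norm{x-y}}\Bigr).
  \]
\end{enumerate}

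\begin{remark}
These assumptions hold in the class $\mathcal Q$ of~\cite{AOV}. They are, in order,
its properties P1 (in the uniform form recorded and used there), P2, P4 for one
step, P6, and the upper bound in P7. The sum in P7 is printed over the retained
part $\pi$ of the past, but is applied with the erased part $\pi'$, as above.

The conventions on admissibility are tacit in~\cite{AOV}. So is the fact, contained
in~\ref{A:mon}, that $\pi\circ\gamma$ is admissible when $\pi$ and $\gamma$ are and
$\gamma$ avoids $\pi$. It cannot be dispensed with: giving weight $2^{-|\gamma|}$
to the paths in $\mathbb Z^2$ made of a horizontal segment followed by a vertical
one, and $0$ to all others, yields $G(x)=2^{-|x_1|-|x_2|}$.
\end{remark}

The \emph{length} of a path and the \emph{tilted susceptibility} are
\[
  \ell(\gamma)=\sum_{k=1}^{|\gamma|}\nu(\gamma_k-\gamma_{k-1}),\qquad
  \chi(h)=\sum_{x\in\Zd}e^{h\cdot x}G(x).
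\]
Note that $\ell(\gamma)\ge\nu(X(\gamma))$ and $\ell(\gamma)\ge c|\gamma|$.

\subsection{Convexity, cones and strings}\label{sec:cones}

Let $\cW=\{h\in\Rd: h\cdot x\le\nu(x)\text{ for all }x\}$. By~\ref{A:decay}, $\chi$
is finite in the interior of $\cW$ and infinite outside $\cW$. A vector
$t\in\partial\cW$ is \emph{dual} to a unit vector $s$ if $t\cdot s=\nu(s)$. For
$t\in\partial\cW$ and $\delta\in(0,1)$, define the cone
\[
  \cY=\{x\in\Rd\setminus\{0\}: t\cdot x\ge\delta\nu(x)\}.
\]
It is stable under addition, and $t\cdot x\ge c$ on $\cY\cap\Zd$.

\begin{definition}[Confined paths, cone times]
A path with $n\ge1$ steps belongs to $\fB_L$ if $\gamma_n-\gamma_k\in\cY$ for all
$k<n$, and to $\fB_R$ if $\gamma_k-\gamma_0\in\cY$ for all $k>0$. Paths in
$\fA=\fB_L\cap\fB_R$ are \emph{diamond-contained}. A time $0<k<n$ is a \emph{cone
time} of $\gamma$ if $\gamma_0^k\in\fB_L$ and $\gamma_k^n\in\fB_R$. We write
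$N(\gamma)$ for the number of cone times, and call $\gamma$ \emph{irreducible} if
$N(\gamma)=0$.
\end{definition}

\begin{definition}[Strings]
A \emph{string} is a sequence $\omega=(\omega_L,\omega_1,\dots,\omega_M,\omega_R)$
with $M\ge0$, $\omega_L\in\fB_L$, $\omega_i\in\fA$ and $\omega_R\in\fB_R$. Its
concatenation is denoted by $[\omega]$.
\end{definition}

Since $\cY+\cY\subset\cY$, the strings with $[\omega]=\gamma$ are exactly those
obtained by cutting $\gamma$ at a nonempty set of cone times, and the remaining
cone times of $\gamma$ are exactly the cone times of the pieces. Moreover, each
piece avoids the concatenation of the preceding ones.

\begin{remark}
These are the cones of~\cite{AOV}, with parameter $1-\delta$ and with the apex
removed. The removal means that \ref{A:mon} is needed only at junctions visited
once. If \ref{A:mon} is assumed whenever the junction is the only common vertex,
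the apex can be kept, with the same proofs.
\end{remark}

\section{Main theorems and assumptions}

\subsection{The condition on the interaction}

\begin{definition}[No saturation]
A unit vector $s$ satisfies NSA if there are $t$ dual to $s$ and $\epsilon>0$ with
\begin{equation}\label{eq:NSA}
  \sum_{x\in\Zd}J_x\,e^{t\cdot x+\epsilon\norm x}<\infty .
\end{equation}
\end{definition}

In~\cite{AOV} this is phrased through the decay rate $\eta$ of $J$. As it is used
there, this rate is uniform in the direction: $\eta(s')$ is the lower limit of
$-\norm x^{-1}\log J_x$ as $\norm x\to\infty$ and $x/\norm x\to s'$. One asks that
some dual $t$ lie off the boundary of the set
$\{h:h\cdot s'\le\eta(s')\text{ for all unit }s'\}\supset\cW$. This says that
$t\cdot s'+2\epsilon\le\eta(s')$ for some $\epsilon>0$ and all $s'$, which
gives~\eqref{eq:NSA} by compactness of the sphere.

\subsection{Precise statements}\label{sec:statements}

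From now on, $q$ satisfies \ref{A:decay}--\ref{A:mix}, $s$ satisfies NSA, and $t$
is as in~\eqref{eq:NSA}.

\begin{theorem}[Random walk coupling]\label{thm:coupling}
For every small enough $\delta>0$, there are probability measures
$\rmp_L,\rmp,\rmp_R$ on $\fB_L,\fA,\fB_R$ and constants $C_{LR},C,c>0$ such that,
for all $x\in\Zd$ and all bounded complex functions $f$ on paths,
\[
  \Bigl|e^{t\cdot x}\sum_{\gamma:\,0\to x}q(\gamma)f(\gamma)
  -C_{LR}\!\!\sum_{\omega:\,X([\omega])=x}\!\!f([\omega])\,
  \rmp_L(\omega_L)\rmp_R(\omega_R)\prod_{i=1}^M\rmp(\omega_i)\Bigr|
  \le C\norm f_\infty e^{-c\norm x},
\]
the second sum being over strings. In addition:
\begin{enumerate}[label=\textup{(\roman*)}]
\item under each of the three measures, $\ell$, and hence $\norm X$, has an
  exponential tail;
\item each of them gives mass at least $c\,e^{t\cdot X(\gamma)}q(\gamma)$ to every
  irreducible $\gamma$ in its domain;
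\item under $\rmp$, the mean of $X$ is a positive multiple of $s$, and the support
  of $X$ generates $\Zd$.
\end{enumerate}
\end{theorem}

We use the same symbols for the images of these measures under $X$. Let $(S_k)$ be
the random walk from $0$ with step law $\rmp$, and let
$\GRW(y)=\sum_{k\ge0}\PP(S_k=y)$.

\begin{theorem}[OZ asymptotics]\label{thm:OZ}
Let $x$ be a lattice point closest to $ns$. There are $c,c_s>0$ such that, as
$n\to\infty$,
\begin{align*}
  e^{t\cdot x}G(x)
  &=\bigl(1+O(e^{-cn})\bigr)\,C_{LR}\sum_{u,v\in\Zd}\rmp_L(u)\rmp_R(v)\,\GRW(x-u-v)\\
  &=c_s\,n^{-(d-1)/2}\bigl(1+O(n^{-1/2}\log^3n)\bigr).
\end{align*}
\end{theorem}

When $x=ns$, as is assumed in~\cite{AOV}, we have $t\cdot x=n\nu(s)$. The last
error term is $o(n^{\varepsilon-1/2})$ for every $\varepsilon>0$.

\begin{theorem}[Analyticity]\label{thm:analytic}
The vector $t$ is the only one dual to $s$. The function $\nu$ is analytic near
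$s$, and the surfaces $\partial\cW$ and $\{\nu=1\}$ are analytic near $t$ and
$s/\nu(s)$ respectively.
\end{theorem}

\subsection{Sketch of the proof and organization}

\paragraph{Step 1: The mass gap (Section~\ref{sec:paths}).}
For $\lambda<1$, sample a path with free endpoint from the weight
$q\,e^{\lambda t\cdot X}$, and follow the height $t\cdot X-\delta\ell$ along it. A
record of the height that is never undercut is a cone time. At a record, all
continuations together weigh at most $C\chi(\lambda t)$, by repulsion. Those that
stay above the record weigh at least $c\chi(\lambda t)$, by monotonicity and a
split at the last minimum. The unknown quantity $\chi(\lambda t)$ cancels, so each
record succeeds with probability bounded below, uniformly in $\lambda$. This gives
an exponential gain at a rate independent of $\lambda$. For $\lambda$ close to $1$,
the gain exceeds the missing tilt.

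\paragraph{Step 2: Factorization (Section~\ref{sec:factor}).}
Each irreducible piece receives a random range of memory, and the weight factorizes
at the cone times that no memory crosses. The lemma on repeated trials used in
Step~1 also controls these times.

\paragraph{Step 3: Renewal theory (Section~\ref{sec:proofs}).}
A geometric series identifies the normalization and the drift of the walk, and the
local limit theorem gives the prefactor.

\section{Path analysis}\label{sec:paths}

This section proves the following estimate.

\begin{theorem}[Mass gap]\label{thm:gap}
Let $\delta$ be small enough. For every $\theta\in(0,1)$, there is $b>0$ such that
\[
  \sum_\gamma q(\gamma)\,e^{t\cdot X(\gamma)+b\ell(\gamma)}\,\theta^{N(\gamma)}<\infty .
\]
\end{theorem}

\subsection{Two elementary lemmas}

The weight of a concatenation is the product of the conditional weights of its
pieces. A sum over concatenations can therefore be bounded piece by piece, from
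the last to the first, by estimates that are uniform in the past.

\begin{lemma}[Length]\label{lem:length}
There is $a>0$ such that $\sum_\gamma q(\gamma\given\pi)e^{a\ell(\gamma)}\le C$ for
all admissible $\pi$.
\end{lemma}

\begin{proof}
Expand $e^{a\ell(\gamma)}=\prod_k\bigl(1+(e^{a\nu(\gamma_k-\gamma_{k-1})}-1)\bigr)$.
Each term selects some number $m$ of steps, which separate $m+1$ possibly trivial
paths. By \ref{A:rep} and~\ref{A:step}, the sum is at most
\[
  \sum_{m\ge0}\bigl(C\chi(0)\bigr)^{m+1}
  \Bigl(C\sum_xJ_x\bigl(e^{a\nu(x)}-1\bigr)\Bigr)^m .
\]
The sum over $x$ tends to $0$ as $a\downarrow0$, so the series converges for small
$a$.
\end{proof}

In the next lemma, $R_j=\infty$ means that trial $j$ succeeds, and $R_j=r$ that its
failure is discovered after a delay $r$. We set $0^0=1$.

\begin{lemma}[Repeated trials]\label{lem:trials}
Let $(\cF_j)_{j\ge0}$ be a filtration and let $R_j\in\{1,2,\dots,\infty\}$ be random
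variables. Suppose that there are $c_0,C_0>0$ such that, for all $j$ and all finite
$r$,
\[
  \{R_j=r\}\in\cF_{j+r},\qquad
  \PP(R_j=r\given\cF_j)\le C_0e^{-c_0r},\qquad
  \PP(R_j=\infty\given\cF_j)\ge c_0 .
\]
Then, for each $\theta\in[0,1)$, there is $\epsilon=\epsilon(\theta,c_0,C_0)>0$ such
that
\[
  \EE\bigl[\theta^{\#\{0\le j<n:\,R_j=\infty\}}\bigr]\le e^{-\epsilon n}
  \qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
We have $\EE[e^{\epsilon R_j};R_j<\infty\given\cF_j]\le
1-c_0+C_0\sum_r(e^{\epsilon r}-1)e^{-c_0r}$. Hence, for small $\epsilon$,
\begin{equation}\label{eq:contract}
  \theta e^\epsilon+(1-\theta)\,\EE[e^{\epsilon R_j};R_j<\infty\given\cF_j]\le1 .
\end{equation}
Let $V_j=\theta^{\#\{i:\,j\le i<n,\ R_i=\infty\}}$. We claim that
$\EE[V_j\given\cF_j]\le e^{-\epsilon(n-j)}$. This is clear for $j\ge n$. Since $V_j$
is nondecreasing in $j$, for $j<n$ we have
\[
  V_j\le\theta V_{j+1}+(1-\theta)\sum_{r\ge1}\one_{\{R_j=r\}}V_{j+r}.
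\]
Conditioning the terms on $\cF_{j+1}$ and $\cF_{j+r}$ respectively and
using~\eqref{eq:contract}, we obtain the claim by downward induction. Take $j=0$.
\end{proof}

\subsection{The height of a path}

Fix $\delta\le a/2$ so small that $\sum_xJ_x(1+e^{t\cdot x})e^{\delta\nu(x)}<\infty$.
This is the only use of NSA.

\begin{definition}[Height]
The \emph{height} of a path is $H(\gamma)=t\cdot X(\gamma)-\delta\ell(\gamma)$. We
call $\gamma$
\begin{itemize}[itemsep=0pt]
\item a \emph{descent} if $H(\gamma)\le0$;
\item \emph{escaping} if $H(\gamma_0^k)>0$ for all $0<k\le|\gamma|$;
\item a \emph{record path} if $H(\gamma_0^k)<H(\gamma)$ for all $0\le k<|\gamma|$.
\end{itemize}
The trivial path is of all three kinds.
\end{definition}

The height is additive under concatenation, and $H(\gamma)>0$ implies
$X(\gamma)\in\cY$. Consequently,
\begin{equation}\label{eq:geometry}
  \text{nontrivial record paths lie in }\fB_L,\qquad
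  \text{nontrivial escaping paths lie in }\fB_R .
\end{equation}

Let $\lambda\in[0,1)$. \emph{In the rest of this section, no constant depends on
$\lambda$.} Set
\[
  w(\gamma\given\pi)=e^{\lambda t\cdot X(\gamma)}q(\gamma\given\pi),\qquad
  Z(\pi)=\sum_\gamma w(\gamma\given\pi),
\]
and omit $\pi$ when it is trivial. Thus $Z=\chi(\lambda t)\in[1,\infty)$, and
$Z(\pi)\le CZ$ by~\ref{A:rep}.

A descent $\alpha$ satisfies $\lambda t\cdot X(\alpha)\le\delta\ell(\alpha)$. So
Lemma~\ref{lem:length}, \ref{A:step} and the choice of $\delta$ give, for all
admissible $\pi$,
\begin{equation}\label{eq:blocks}
  \sum_{\alpha\text{ descent}}w(\alpha\given\pi)e^{\delta\ell(\alpha)}\le C,
  \qquad
  \sum_{\alpha:\,|\alpha|=1}w(\alpha\given\pi)e^{\delta\ell(\alpha)}\le C .
\end{equation}
In particular,
\begin{equation}\label{eq:descent}
  \sum_{\alpha\text{ descent},\ |\alpha|\ge r}w(\alpha\given\pi)\le Ce^{-cr}.
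\end{equation}

\subsection{Paths escape from records}

Let $\Gamma$ be a random path with law $\PP(\Gamma=\gamma)=w(\gamma)/Z$. Given that
$\Gamma$ begins with $\pi$, the rest of $\Gamma$ has law
$\PP^\pi(\gamma)=w(\gamma\given\pi)/Z(\pi)$.

\begin{lemma}[Escape]\label{lem:escape}
For every admissible record path $\pi$ and every path $\alpha$,
\[
  \PP^\pi(\gamma\text{ is escaping})\ge c,\qquad
  \PP^\pi(\gamma\text{ begins with }\alpha)\le Cw(\alpha\given\pi).
\]
\end{lemma}

\begin{proof}
Let $U$ be the total $w$-weight of escaping paths. We first show that $U\ge cZ$.
Splitting a path at the last time its height is minimal gives a descent followed
by an escaping path. Therefore
\[
  Z\le\sum_{\alpha\text{ descent}}w(\alpha)\sum_{\gamma\text{ escaping}}w(\gamma\given\alpha).
\]
The inner sum is at most $Z(\alpha)\le CZ$. It is also at most
$e^{C(|\alpha|+1)}U$, by \ref{A:mix} with a trivial middle path. Use the first
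bound when $|\alpha|\ge r$ and the second otherwise. By~\eqref{eq:descent},
\[
  Z\le Ce^{-cr}Z+Ce^{Cr}U .
\]
As $Z<\infty$, a large fixed $r$ gives $U\ge cZ$.

By~\eqref{eq:geometry}, escaping paths avoid $\pi$. Hence \ref{A:mon} yields
\[
  cZ\le U\le\sum_{\gamma\text{ escaping}}w(\gamma\given\pi)\le Z(\pi)\le CZ,
\]
which proves the first assertion. The second probability vanishes unless
$\pi\circ\alpha$ is admissible. In that case it equals
$w(\alpha\given\pi)Z(\pi\circ\alpha)/Z(\pi)\le Cw(\alpha\given\pi)$.
\end{proof}

\subsection{Proof of the mass gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Write $H_k=H(\Gamma_0^k)$ for $k\le|\Gamma|$. Define the record times by $T_0=0$
and $T_{j+1}=\min\{k>T_j:H_k>H_{T_j}\}$, with $\min\varnothing=\infty$. Let $K$ be
the largest $j$ with $T_j<\infty$, and let $\cF_j$ be generated by $\Gamma$ stopped
at time $\min(T_j,|\Gamma|)$. The event $\{T_j<\infty\}$ belongs to $\cF_j$, and
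its atoms are of the form $\{\Gamma\text{ begins with }\pi\}$ with $\pi$ a record
path.

If $T_j<\infty$ and there is a first time $k>T_j$ with $H_k\le H_{T_j}$, let $R_j$
be the integer $r\ge1$ for which $T_{j+r-1}<k<T_{j+r}$. In all other cases, let
$R_j=\infty$. Then $\{R_j=r\}\in\cF_{j+r}$. On this event, the part of $\Gamma$
after $T_j$ begins with a descent of at least $r$ steps. So
Lemma~\ref{lem:escape} and~\eqref{eq:descent} give
\[
  \PP(R_j=r\given\cF_j)\le Ce^{-cr},\qquad \PP(R_j=\infty\given\cF_j)\ge c .
\]
If $0<j<K$ and $R_j=\infty$, then $T_j$ is a cone time, by~\eqref{eq:geometry}.
Lemma~\ref{lem:trials} thus provides $\epsilon>0$, independent of $\lambda$, with
\begin{equation}\label{eq:few}
  \EE\bigl[\theta^{N(\Gamma)};K=n\bigr]\le\theta^{-1}e^{-\epsilon n}.
\end{equation}

Between consecutive records, $\Gamma$ consists of a descent followed by a single
step. After the last record it is a descent. Summing over these pieces
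with~\eqref{eq:blocks}, and using $Z\ge1$, we get
\begin{equation}\label{eq:short}
  \EE\bigl[e^{\delta\ell(\Gamma)};K=n\bigr]\le C^{n+1}.
\end{equation}
For $\kappa\in(0,1)$ we have $\theta^N\le\theta^{(1-\kappa)N}$. H\"older's
inequality, \eqref{eq:few} and~\eqref{eq:short} therefore give
\[
  \EE\bigl[e^{\kappa\delta\ell(\Gamma)}\theta^{N(\Gamma)}\bigr]
  \le\sum_{n\ge0}C^{\kappa(n+1)}\bigl(\theta^{-1}e^{-\epsilon n}\bigr)^{1-\kappa}.
\]
Fix $\kappa$ so small that the series converges, and put $b=\kappa\delta/2$. As $b$
does not depend on $\lambda$, we may now choose $\lambda=1-b$. Since
$t\cdot X\le\ell$, we have $t\cdot X+b\ell\le\lambda t\cdot X+2b\ell$. The sum in
the theorem is thus at most
$Z\,\EE[e^{2b\ell(\Gamma)}\theta^{N(\Gamma)}]<\infty$.
\end{proof}

\section{Factorization of the weights}\label{sec:factor}

We use the memory construction of~\cite{CFF,OV,IOSV}, in the version
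of~\cite[Section~7]{AOV}.

\begin{lemma}[Factorization]\label{lem:factor}
There are $\theta\in(0,1)$ and a translation-invariant weight $\tilde q$ such that
$0\le\tilde q\le\theta^Nq$, $\tilde q=q$ on irreducible paths, and, for every path
$\gamma$,
\begin{equation}\label{eq:factor}
  q(\gamma)=\tilde q(\gamma)+\sum_{\omega:\,[\omega]=\gamma}
  \tilde q(\omega_L)\,\tilde q(\omega_R)\prod_{i=1}^M\tilde q(\omega_i).
\end{equation}
\end{lemma}

\begin{proof}
Set $\tilde q=0$ on inadmissible paths. For such paths \eqref{eq:factor} holds,
because a string of admissible pieces has an admissible concatenation
by~\ref{A:mon}.

Let $\gamma$ be admissible, and cut it at all its cone times:
$\gamma=\xi_0\circ\dots\circ\xi_N$. For $0\le j\le k\le N$, put
\[
  q_{j,k}=q(\xi_k\given\xi_j\circ\dots\circ\xi_{k-1}),\qquad q_{k+1,k}=0,
\]
so that $q_{k,k}=q(\xi_k)$ and $q(\gamma)=\prod_kq_{0,k}$. By~\ref{A:mon},
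$q_{j,k}$ is nonincreasing in $j$. We may therefore take independent variables
$m_k\in\{0,\dots,k\}$ with $\PP(m_k\ge j)=q_{j,k}/q_{0,k}$. Call
$j\in\{1,\dots,N\}$ a \emph{cut} if $m_k\ge j$ for all $k\ge j$, and define
\[
  \tilde q(\gamma)=q(\gamma)\,\PP(\text{there is no cut}).
\]

\emph{The identity.} The probability of a configuration $(m_k)$, multiplied by
$q(\gamma)$, equals $\prod_k(q_{m_k,k}-q_{m_k+1,k})$. The $k$th factor depends only
on $\xi_{m_k},\dots,\xi_k$. A set $I\subset\{1,\dots,N\}$ divides $\{0,\dots,N\}$
into intervals, which begin at $0$ and at the elements of $I$. It is the set of
cuts exactly when each $m_k$ lies in the interval containing $k$ and no interval,
considered on its own, has a cut. So $q(\gamma)\PP(\text{the set of cuts is }I)$ is
the product of the $\tilde q$-weights of the corresponding pieces. Summing over
$I$ gives~\eqref{eq:factor}.

\emph{The bound.} Let $1\le j\le k\le N$ and let $z$ be the first vertex of $\xi_j$.
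For $x\in\xi_0\circ\dots\circ\xi_{j-1}$ and $y\in\xi_k\circ\dots\circ\xi_N$,
\[
  \nu(y-x)\ge t\cdot(y-x)\ge\delta\nu(y-z)+\delta\nu(z-x),\qquad
  \nu(y-z)\ge t\cdot(y-z)\ge c(k-j).
\]
The sum in \ref{A:mix}, taken over all these pairs, is thus at most $Ce^{-c(k-j)}$.
It follows that
\[
  \PP(m_k<j)=1-\frac{q_{j,k}}{q_{0,k}}\le Ce^{-c(k-j)}
\]
and that
\[
  \PP(j\text{ is a cut})=\prod_{k=j}^N\frac{q_{j,k}}{q_{0,k}}
  =\frac{q(\xi_j\circ\dots\circ\xi_N)}
        {q(\xi_j\circ\dots\circ\xi_N\given\xi_0\circ\dots\circ\xi_{j-1})}\ge c .
\]
For $j\ge1$, let $R_j$ be the least $r\ge1$ with $j+r-1\le N$ and $m_{j+r-1}<j$, or
$\infty$ if there is none. Let $\cF_j=\sigma(m_k:k<j)$. Then $R_j$ is independent
of $\cF_j$, and $\{R_j=r\}\in\cF_{j+r}$. Lemma~\ref{lem:trials}, with $\theta=0$
and indices shifted by one, gives $\PP(\text{there is no cut})\le e^{-\epsilon N}$,
where $\epsilon>0$ does not depend on $\gamma$.
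\end{proof}

Combining Lemma~\ref{lem:factor} with Theorem~\ref{thm:gap}, we find $b>0$ such that
\begin{equation}\label{eq:moment}
  \sum_\gamma\tilde q(\gamma)\,e^{t\cdot X(\gamma)+b\ell(\gamma)}<\infty .
\end{equation}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Coupling with a random walk}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Choose a finite subset $D$ of the support of $J$ that generates $\Zd$. Changing
signs, we may assume that $t\cdot v\ge0$ for all $v\in D$. Some $u\in D$ has
$t\cdot u>0$. Take $\delta$ so small that, in addition, $u$ and all $u+v$, $v\in D$,
lie in $\cY$. The path with the single step $u$, and the paths with steps $u,v,u$,
then belong to $\fA$. They are self-avoiding, hence admissible by~\ref{A:mon}. Their
irreducible pieces lie in $\fA$ and have positive $\tilde q$-weight. Therefore
\begin{equation}\label{eq:generate}
  \{X(\gamma):\gamma\in\fA,\ \tilde q(\gamma)>0\}\quad\text{generates }\Zd .
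\end{equation}

Let $Q_0(h)$, $Q_L(h)$, $Q(h)$ and $Q_R(h)$ be the sums of
$\tilde q(\gamma)e^{h\cdot X(\gamma)}$ over all paths, over $\fB_L$, over $\fA$ and
over $\fB_R$. By \eqref{eq:moment} and~\eqref{eq:generate}, they are finite,
analytic and positive in a neighborhood of $t$. By~\eqref{eq:factor},
\[
  \chi(h)=Q_0(h)+Q_L(h)Q_R(h)\sum_{M\ge0}Q(h)^M .
\]
In this neighborhood, $\chi(h)<\infty$ is thus equivalent to $Q(h)<1$, so the open
set $\{Q<1\}$ coincides there with the interior of $\cW$. As $t\in\partial\cW$, we
get $Q(t)=1$. The gradient $\mu=\nabla Q(t)$ is nonzero, because $t\cdot X>0$ on
$\fA$. Hence, near $t$, the surface $\partial\cW=\{Q=1\}$ is analytic, with outer
normal $\nabla Q$. Since $t$ maximizes $h\cdot s$ over $\cW$, the vector $\mu$ is a
positive multiple of $s$.

Define $\rmp_L,\rmp,\rmp_R$ by restricting $\tilde q\,e^{t\cdot X}$ to
$\fB_L,\fA,\fB_R$ and dividing by $Q_L(t)$, $1$ and $Q_R(t)$. Put
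$C_{LR}=Q_L(t)Q_R(t)$. By~\eqref{eq:factor}, the difference to be estimated equals
$e^{t\cdot x}\sum_{\gamma:\,0\to x}\tilde q(\gamma)f(\gamma)$. By~\eqref{eq:moment},
its modulus is at most $C\norm f_\infty e^{-b\nu(x)}$. Property~(i) also follows
from~\eqref{eq:moment}. Property~(ii) holds because $\tilde q=q$ on irreducible
paths. Property~(iii) follows from~\eqref{eq:generate} and the fact that the mean
of $X$ under $\rmp$ is $\mu$.
\end{proof}

\subsection{OZ asymptotics}

We use the local limit theorem in the following form~\cite[Theorem~22.1]{BR}.
Suppose that the step law of a random walk $(S'_k)$ on $\Zd$ has mean $\mu'$ and a
finite third moment, and that its support contains $0$ and generates $\Zd$. If
$\varphi$ is the centered Gaussian density with the covariance of one step, then
\begin{equation}\label{eq:LLT}
  \sup_{y\in\Zd}\Bigl|\PP(S'_k=y)-k^{-d/2}\varphi\Bigl(\frac{y-k\mu'}{\sqrt k}\Bigr)\Bigr|
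  =O(k^{-(d+1)/2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:OZ}]
Let $(S'_k)$ be the lazy walk, which stays put with probability $1/2$ and otherwise
steps according to $\rmp$. It satisfies~\eqref{eq:LLT} with $\mu'=\mu/2$, and
$\GRW(y)=\frac12\sum_k\PP(S'_k=y)$. Define $m>0$ by $m\mu'=ns$, and let
$\norm{y-ns}\le3\log^2n$.

If $r=|k-m|$ exceeds $\sqrt m\log m$, then $\norm{y-k\mu'}\ge cr$, and Chernoff's
bound gives $\PP(S'_k=y)\le Ce^{-cr^2/(m+r)}$. The sum of these terms decays faster
than any power of $n$. For the other $O(\sqrt m\log m)$ values of $k$, we
use~\eqref{eq:LLT}. As $\varphi$ is bounded and Lipschitz,
\[
  \PP(S'_k=y)=m^{-d/2}\Bigl[\varphi\Bigl(\frac{m-k}{\sqrt m}\,\mu'\Bigr)
  +O(m^{-1/2}\log^2m)\Bigr].
\]
The main terms form a Riemann sum of mesh $m^{-1/2}$. Hence, uniformly in such $y$,
\begin{equation}\label{eq:green}
  \GRW(y)=\tfrac12\,m^{-(d-1)/2}
  \Bigl[\int_{\mathbb R}\varphi(r\mu')\,dr+O(m^{-1/2}\log^3m)\Bigr].
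\end{equation}

Theorem~\ref{thm:coupling} with $f=1$ reads
\[
  e^{t\cdot x}G(x)=C_{LR}\sum_{u,v}\rmp_L(u)\rmp_R(v)\,\GRW(x-u-v)+O(e^{-cn}).
\]
We have $\GRW\le1$, since $t\cdot S_k$ increases strictly. The terms with
$\max(\norm u,\norm v)>\log^2n$ therefore contribute $O(e^{-c\log^2n})$, and
\eqref{eq:green} applies to all others. This proves the second formula of the
theorem. In particular the sum is of order $n^{-(d-1)/2}$, so the additive error
$O(e^{-cn})$ can be made multiplicative by decreasing $c$.
\end{proof}

\subsection{Analyticity}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
We have seen that $\partial\cW=\{Q=1\}$ is analytic near $t$.
By~\eqref{eq:generate}, the Hessian of $Q$ is positive definite, so $\{Q=1\}$
contains no segment. The vectors dual to $s$ form a convex subset of $\partial\cW$
containing $t$, and this subset must therefore be $\{t\}$.

For $s'$ near $s$, consider the equations $\nabla Q(h)=\zeta s'$ and $Q(h)=1$ in
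the unknowns $(h,\zeta)$. For $s'=s$ they are solved by $(t,\norm\mu)$. Their
linearization there is $(v,z)\mapsto(Av-zs,\mu\cdot v)$, where $A$ is the Hessian
at $t$. On its kernel, $s\cdot v=0$, so $v\cdot Av=0$, and thus $v=0$ and $z=0$. The
implicit function theorem gives an analytic solution $h(s')$, which is dual to
$s'$. Hence $\nu(s')=h(s')\cdot s'$ is analytic, and so is the parametrization
$s'\mapsto s'/\nu(s')$ of $\{\nu=1\}$.
\end{proof}

\appendix
\section{The weights of Ising paths}\label{app:ising}

Let $0<\beta<\beta_c$ and let $\mathcal E$ be the set of edges $\{x,y\}$ with
$J_{y-x}>0$. For $E\subset\mathcal E$, write $\avg\cdot_E$ for the free Ising state
with couplings $\beta J$ on $E$, and let $g(x)=\avg{\sigma_0\sigma_x}_{\mathcal E}$.
We show that the three theorems apply to $g$. We use the high-temperature
expansion, Griffiths' inequalities~\cite[Chapter~3]{FV}, and the fact that
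$\sum_xg(x)<\infty$ for $\beta<\beta_c$~\cite{ABF}. The representation is
classical; see~\cite{PV,CIV03}.

\paragraph{The weights.}
Order $\Zd$ lexicographically. A step from $x$ to $y$ \emph{cancels} the edges
$\{x,z\}$ with $z\le y$. A path is \emph{consistent} if none of its steps uses an
edge cancelled earlier, and $\bar\gamma$ denotes the set of edges cancelled by
$\gamma$. For $e=\{x,y\}$, put $\tau_e=\tanh(\beta J_{y-x})$ and
$\sigma_e=\sigma_x\sigma_y$. For a set or a path, $\tau(\cdot)$ is the product of
$\tau_e$ over its edges. For finite $E$, let $\Xi(E)$ be the sum of $\tau(F)$ over
the $F\subset E$ with all degrees even. Define
\[
  q_E(\gamma)=\tau(\gamma)\,\Xi(E\setminus\bar\gamma)/\Xi(E)
\]
for consistent paths in $E$, and $q_E(\gamma)=0$ otherwise. Then
\begin{equation}\label{eq:ising}
  q_E(\pi\circ\gamma)=q_E(\pi)\,q_{E\setminus\bar\pi}(\gamma),\qquad
  \avg{\sigma_x\sigma_y}_E=\sum_{\gamma:\,x\to y}q_E(\gamma)\one_*(\gamma),
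\end{equation}
where $\one_*$ indicates that a path visits its endpoint only once. The first
identity is immediate. For the second, explore a high-temperature graph with odd
vertices $x,y$ from $x$, always taking its smallest uncancelled edge, until $y$ is
reached. The result is $\gamma$ exactly when the graph is the union of $\gamma$ and
an even subgraph of $E\setminus\bar\gamma$.

Enumerate $\bar\gamma=\{e_1,e_2,\dots\}$ and let $E_i=E\setminus\{e_1,\dots,e_i\}$.
Since $\Xi(E)=\Xi(E\setminus e)(1+\tau_e\avg{\sigma_e}_{E\setminus e})$ for $e\in E$,
a consistent path in $E$ has weight
\begin{equation}\label{eq:product}
  q_E(\gamma)=\tau(\gamma)\prod_{i:\,e_i\in E}
  \bigl(1+\tau_{e_i}\avg{\sigma_{e_i}}_{E_i}\bigr)^{-1}.
\end{equation}
Because $\sum_i\tau_{e_i}\le\beta|\gamma|$, this formula extends to infinite $E$ by
exhaustion, and $0<q_E(\gamma)\le\tau(\gamma)$. By Griffiths' inequalities,
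$q_E(\gamma)$ is nonincreasing in $E$ as long as $E$ contains $\gamma$.

After its first visit to $y$, a consistent path ending at $y$ makes excursions from
$y$, whose first steps go to a strictly increasing sequence of vertices $z$.
By~\eqref{eq:ising}, the excursions with a given $z$ have total conditional weight
at most $\tau_{\{y,z\}}$. As $\prod_z(1+\tau_{\{y,z\}})\le e^\beta$, for finite $E$
we obtain
\begin{equation}\label{eq:loops}
  \sum_{\gamma:\,x\to y}q_E(\gamma)\le e^\beta\avg{\sigma_x\sigma_y}_E\le e^\beta g(y-x).
\end{equation}
The proof of Lemma~\ref{lem:length}, with the Euclidean norm in place of $\nu$, now
bounds an exponential moment of the length under $q_E$, uniformly in finite $E$.
Thus $g$ decays exponentially, and \eqref{eq:ising} and~\eqref{eq:loops} pass to
infinite $E$.

\begin{lemma}
The weight $q=q_{\mathcal E}$ is a path model satisfying
\ref{A:decay}--\ref{A:mix}, and $\nu$ is the decay rate of~$g$.
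\end{lemma}

\begin{proof}
The admissible paths are the consistent ones,
$q(\gamma\given\pi)=q_{\mathcal E\setminus\bar\pi}(\gamma)$, and
$g\le G\le e^\beta g$. The function $-\log g$ is finite, symmetric, at least
$c\norm x-C$, and subadditive by Griffiths' inequalities. It is therefore a norm up
to $o(\norm x)$, which gives~\ref{A:decay}. Next, \ref{A:rep} follows
from~\eqref{eq:loops}, and \ref{A:step} from $q_E\le\tau$. A path that avoids
another uses none of the edges cancelled by the latter, so \ref{A:mon} follows from
monotonicity in $E$.

For \ref{A:mix}, let $B$ be the set of edges cancelled by $\pi'$. Each has an
endpoint in $\pi'$. We claim that, for every $F\subset\mathcal E$ and every edge
$e=\{y,z\}$,
\begin{equation}\label{eq:influence}
  0\le\avg{\sigma_e}_F-\one_{\{e\notin B\}}\avg{\sigma_e}_{F\setminus B}
  \le\sum_{x\in\pi'}g(x-y).
\end{equation}
The lower bound is Griffiths' inequality. If $e\in B$, the last sum contains
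$g(0)=1$ or $g(z-y)$, which suffices. Otherwise, expand $\avg{\sigma_e}_F$ over
paths from $y$ to $z$ by~\eqref{eq:ising}. The paths that miss the vertices of
$\pi'$ lie in $F\setminus B$, and contribute at most
$\avg{\sigma_e}_{F\setminus B}$ by monotonicity. The paths through a given
$x\in\pi'$, split at their first visit to $x$, contribute at most $g(x-y)$. This
proves~\eqref{eq:influence}.

Now compare~\eqref{eq:product} for $E=\mathcal E\setminus\bar\pi$ and for
$E\setminus B$, factor by factor. Every $e_i$ has an endpoint $y\in\gamma$, and
$\sum_z\tau_{\{y,z\}}\le\beta$. So \eqref{eq:influence} gives
\[
  \log\frac{q(\gamma\given\pi'\circ\pi)}{q(\gamma\given\pi)}
  \le\beta\sum_{x\in\pi',\,y\in\gamma}g(x-y),
\]
and \ref{A:mix} follows from the exponential decay of $g$.
\end{proof}

Finally, $g$ is the Green function of $q\one_*$, which is the Ising weight used
in~\cite{AOV}. For a string, $\one_*([\omega])=\one_*(\omega_R)$. Applying
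Theorem~\ref{thm:coupling} to $f\one_*$ thus gives the same theorem for $q\one_*$:
one conditions $\rmp_R$ on the event $\{\one_*=1\}$, which has positive
probability, and multiplies $C_{LR}$ by that probability. Theorem~\ref{thm:OZ} for
$\avg{\sigma_0\sigma_x}$ follows as in Section~\ref{sec:proofs}, and
Theorem~\ref{thm:analytic} concerns only $\nu$.

\end{document}
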